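# Sequential Rationality without Convergence Assumptions

Claude

*Autonomous unpublished manuscript*

*Classifications:* MSC 91A18, 90C39; JEL C72, C73.

**Abstract.** This paper proves an existence theorem for countable extensive-form games whose utilities are merely bounded and Borel. Action sets have bounded size, but there may be chance moves, infinitely many players, and any information structure without absentmindedness. The one further assumption, called stability, forbids arbitrarily long "ladders" in the table of players against runs. It is automatic when there are finitely many utility functions. The first theorem shows that any uniformly mixed default behavior can be corrected, at a bounded expected number of moves, so that every move is ε-optimal. It yields approximate solutions of the value recursion of Streufert 2023 without upper- or lower-convergence. It also yields subgame-perfect ε-equilibria when players have bounded expected lifetimes. The second theorem shows that stability is the exact dividing line for existence among convex restrictions on finite utility tables.

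## 1. Introduction

### 1.1. Value functions and existence

Streufert 2023 characterizes subgame perfection by two properties of a strategy and a value function. The value function must be *authentic*, meaning that it reports the utility the strategy actually delivers. The strategy must be *piecewise-Nash*, meaning that nobody gains by deviating between one subroot and the next. That paper verifies a given pair and leaves aside whether any pair exists.

The usual route to existence truncates the game, solves the truncation, and takes a limit. Local optimality survives the limit. Authenticity may not, because the event that justifies a value can be postponed forever. Continuity of utility is the standard remedy, and it excludes long-run averages and most other tail events.

This paper obtains authenticity with no topological assumption, at the price of randomization and an arbitrarily small error. It works at information sets rather than subroots, so it also applies to games that have only one subroot.

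### 1.2. Two Theorems

Call a fully mixed strategy *ε-sequential* if, at every information set and under Bayesian beliefs, changing that one move gains at most ε. Theorem 4.3 shows that ε-sequential strategies exist whenever the utilities are *stable*. Stability holds if there are finitely many players or types of player. It also holds if infinitely many players divide a bounded total payoff.

Three corollaries follow.

1. Games with finitely many players, perfect recall, and pieces of bounded length have authentic piecewise ε-Nash pairs, for all bounded Borel utilities.
2. Stable games with perfect recall and bounded expected lifetimes have subgame-perfect ε-equilibria, which are also ε-optimal at every information set.
3. Stable simultaneous-move games with countably many players have ε-equilibria.

Theorem 4.9 is the converse. Consider any restriction on finite tables of utilities that survives selection of rows and columns, averaging of rows, and limits. It guarantees existence if and only if it implies stability. When it does not, existence already fails with perfect information, two actions, and one move per player.

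### 1.3. Relation to dynamic programming

Streufert 2023 derives authenticity from upper- and lower-convergence, which require that the distant future matter little along *every* run. Here the distant future may decide everything. Instead, the approximating strategies are kept close to one reference measure on runs, and expectations of all bounded Borel functions then pass to the limit.

The reason is that few moves can be pivotal for a fixed utility function. This observation goes back to Fudenberg, Levine, and Pesendorfer 1998 and Al-Najjar and Smorodinsky 2000. Stability makes it true for an infinite family of utility functions at once.

The required combinatorics comes from elsewhere. Ladders are the order property of model theory, and are related to the double-limit condition of Grothendieck 1952. Lemma B.3 is the tree-to-ladder argument of Shelah and Hodges (Hodges 1997), in the real-valued form of Jung, Kim, and Tewari 2020. Lemma B.4 is the expert construction of Littlestone 1988, Ben-David, Pál, and Shalev-Shwartz 2009, and Rakhlin, Sridharan, and Tewari 2015. Both lemmas are proved below. Hanneke, Livni, and Moran 2021 use a similar condition for the minimax theorem in zero-sum matrix games.

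### 1.4. Relation to game theory

The equilibrium concept is an approximate version of those in Selten 1975 and Kreps and Wilson 1982. Existence with an infinite horizon or infinitely many players is classical under continuity (Fudenberg and Levine 1983, Peleg 1969). Myerson and Reny 2020 and Greinecker, Meier, and Podczeck 2026 treat a different difficulty, namely infinite sets of actions and signals.

Without continuity, the closest results assume perfect information. Flesch et al. 2010 and Purves and Sudderth 2011 construct subgame-perfect ε-equilibria for semicontinuous utilities, and Flesch et al. 2014 show that Borel utilities do not suffice. Bruyère, Le Roux, Pauly, and Raskin 2017 construct strategies immune to one-move deviations in deterministic games with finitely many outcomes. Cingiz, Flesch, Herings, and Predtetchinski 2020 study players who move once. They give sufficient conditions for existence and a "minority game" counterexample, which the example behind Theorem 4.9 adapts. I know of no earlier existence theorem for sequential rationality that allows both arbitrary Borel utilities and general imperfect information, and of no earlier exact condition of the kind in Theorem 4.9.

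The results have three limits. First, ε cannot be zero (Section 2.1). Second, small gains can add up for a player who moves indefinitely (Section 2.2). In particular, this paper does not settle whether Borel stochastic games with long-lived players have Nash ε-equilibria, a question recorded as open by Flesch and Solan 2022. Third, I do not know whether the bound on action sets can be removed.

### 1.5. Organization of Paper

Section 2 gives examples and intuition. Section 3 contains definitions and Section 4 states the results. Appendices A, B, and C contain the proofs.

## 2. Examples

This section is informal. Later sections do not depend on it.

### 2.1. A stopping game

At each date $n\ge1$ a new player stops or continues. All players receive $1-1/n$ if play stops at $n$, and $0$ if it never stops.

Force everyone after date $T\ge 2$ to continue. Then only player $T$ stops, and every earlier value is $1-1/T$. In the limit the values are $1$ but nobody stops, so authenticity is lost.

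In fact there is no exact subgame-perfect equilibrium. If play from every date stops almost surely, every player strictly prefers to continue. Otherwise continuation values tend to $0$, and late players strictly prefer to stop. However, if everyone stops with probability ε, nobody can gain more than ε.

### 2.2. A game with one subroot

Two players secretly decide at each date whether to stop. Whoever stops at the later finite date wins one unit. Never stopping loses to any finite date, and ties split the unit.

Against any strategy, stopping very late wins with probability near $1$. So there is no Nash ε-equilibrium for $\varepsilon<1/2$. Yet if both stop with probability ε at each date, no single move can be improved by more than ε. Thus one-move optimality can exist where full optimality cannot.

### 2.3. A game with no approximate equilibrium

Players successively and publicly write the digits of a binary sequence. Writing $1$ pays the writer $1$. Writing $0$ is a bet that pays $2$ if ones predominate in the long run, and $0$ otherwise.

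If ones are expected to predominate, everyone writes $0$. If they are not, everyone writes $1$. Proof C.4 shows that neither randomization nor threats escape this cycle.

### 2.4. Intuition for the two theorems

Fix a default strategy, and charge a small fee at each information set for leaving it. Then a player leaves the default only if her move noticeably changes her expected utility. Such a move is also news about her utility, because she randomizes.

Under stability, only a bounded amount of such news can arrive. So the default is abandoned a bounded number of times in expectation, however long the truncation. This prevents the postponement seen in Section 2.1.

In Section 2.3, every move is news about the mover's own utility, and the news never runs out. Instability makes this possible. A long ladder contains a family of threshold utilities on a line, and binary search among thresholds gives each new player a stake of her own.

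## 3. Definitions

### 3.1. Forms and games

The notation follows the pentaforms of Streufert 2023p, with chance moves added. A *form* is a countable rooted tree in which each node has finitely many predecessors. Its decision nodes are partitioned into information sets $W_j$, indexed by *situations* $j$. Situation $j$ has an action set $A_j$. For each $w\in W_j$, the map $a\mapsto n(w,a)$ is a bijection from $A_j$ onto the immediate successors of $w$.

Each situation belongs to Nature or to a player $i(j)$ in a countable set $I$. Nature uses fixed positive probabilities on countable action sets. Let $J$ be the set of the players' situations. A *run* is a maximal path from the root. Two assumptions are maintained:

- **[F1]** $\sup_{j\in J}|A_j|<\infty$.
- **[F2]** No run meets an information set twice.

Let $\mathcal Z$ be the set of runs. The *cone* $\mathcal Z_x$ is the set of runs through node $x$, and $\mathcal Z_j=\bigcup_{w\in W_j}\mathcal Z_w$. The cones generate a separable metrizable topology on $\mathcal Z$. Any two cones are nested or disjoint, so every open set is a countable disjoint union of cones.

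**Definition 3.1 (Game).** A *game* is a form together with Borel functions $u_i:\mathcal Z\to[0,1]$, $i\in I$.

### 3.2. Strategies and value functions

A *strategy* σ assigns a distribution $\sigma_j$ on $A_j$ to each $j\in J$. Let $\pi_\sigma(x)$ be the product of the action probabilities on the path to $x$. Let $P_\sigma$ be the Borel probability with $P_\sigma(\mathcal Z_x)=\pi_\sigma(x)$, and let $P^x_\sigma$ be the corresponding law when play starts at $x$. The *authentic value function* of σ is
$$v^\sigma_i(x)=\int u_i\,dP^x_\sigma .$$

Call σ *interior* if it gives every action positive probability. For interior σ and $j\in J$, the value of action $a$ under Bayesian beliefs is
$$q^\sigma_j(a)=\frac{1}{P_\sigma(\mathcal Z_j)}\sum_{w\in W_j}\pi_\sigma(w)\,v^\sigma_{i(j)}(n(w,a)).\tag{1}$$

**Definition 3.2.** A strategy σ is *ε-sequential* if it is interior and, for every $j\in J$,
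$$\sum_a\sigma_j(a)\,q^\sigma_j(a)\ \ge\ \max_a q^\sigma_j(a)-\varepsilon.\tag{2}$$

### 3.3. Subroots and pieces

A decision node $t$ is a *subroot* if every information set with one node weakly after $t$ has all its nodes weakly after $t$. The *piece* at $t$ consists of the decision nodes weakly after $t$ that are not weakly after a later subroot.

A *deviation* by player $i$ from σ is a strategy τ that differs from σ only at her situations. Strategy σ is a *subgame-perfect ε-equilibrium* if
$$v^\tau_i(t)\le v^\sigma_i(t)+\varepsilon$$
for all subroots $t$, players $i$, and deviations τ by $i$. It is *piecewise ε-Nash* for its authentic value function if this holds for deviations confined to the piece at $t$.

A player has *perfect recall* if any two nodes in one of her information sets are preceded by the same sequence of her own situations and actions.

## 4. Results

### 4.1. Stability

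**Definition 4.1 (Stability).** A *δ-ladder of length $k$* consists of players $i_1,\dots,i_k$ and runs $Z_1,\dots,Z_k$, with repetitions allowed, such that
$$|u_{i_p}(Z_q)-u_{i_q}(Z_p)|\ge\delta\quad\text{whenever }p<q.$$
The game is *stable* if, for each $\delta>0$, the lengths of its δ-ladders are bounded.

Stability refers neither to the order of moves nor to the topology on runs.

**Proposition 4.2.** *A game is stable if either of the following holds.*

*(a) The set $\{u_i\mid i\in I\}$ is finite, or more generally is totally bounded in the supremum norm.*

*(b) There is $B<\infty$ with $\sum_i u_i(Z)\le B$ for every run $Z$.*

(Proof B.1.)

### 4.2. Existence

A *κ-default* is a strategy $s$ that gives every action of every player probability at least $\kappa>0$. By [F1], the uniform strategy is a κ-default for some κ. Let $N_\sigma(Z)$ be the number of situations $j$ met by run $Z$ at which $\sigma_j\neq s_j$.

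**Theorem 4.3.** *Consider a stable game, a κ-default $s$, and $\varepsilon\in(0,1)$. Then there is an ε-sequential strategy σ such that $P_\sigma$ is absolutely continuous with respect to $P_s$ and*
$$E_\sigma N_\sigma\le C .$$
*The constant $C$ depends only on ε, κ, and a bound on the lengths of $(1/m)$-ladders, where $m=\lceil 32/\varepsilon\rceil$.* (Proof C.2.)

Thus every almost-sure property of the default, such as a long-run frequency, is inherited by an ε-sequential strategy.

### 4.3. From one move to many

An *origin* for player $i$ is either a singleton $\{t\}$ with $t$ a subroot, or one of her information sets. Given an origin $O$ and an interior σ, let $\mu(w)$ be proportional to $\pi_\sigma(w)$ on $O$. The next result is a quantitative one-deviation principle in the spirit of Hendon, Jacobsen, and Sloth 1996.

**Proposition 4.4.** *Suppose σ is ε-sequential and player $i$ has perfect recall. Let $O$ be an origin for her, and let τ be a deviation by her. Let $M$ count the moves, from $O$ onward, at which τ differs from σ. Then*
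$$\sum_{w\in O}\mu(w)\,[v_i^\tau(w)-v_i^\sigma(w)]\ \le\ \varepsilon\sum_{w\in O}\mu(w)\,E^w_\tau M .$$
(Proof C.3.)

In particular, if changing a move costs ε, then no deviation of any length is profitable. The next two corollaries follow by applying Theorem 4.3 with error $\varepsilon/k$ and then Proposition 4.4.

**Corollary 4.5.** *Consider a stable game with perfect recall, for example one with finitely many players. Suppose no player moves more than $k$ times within one piece along one run. Then for every $\varepsilon>0$, some strategy is piecewise ε-Nash for its authentic value function.*

**Corollary 4.6.** *Consider a stable game with perfect recall. Suppose that from every node and under every strategy, each player's expected number of remaining moves is at most $k$. Then for every $\varepsilon>0$ there is an interior subgame-perfect ε-equilibrium. Moreover, no player can gain more than ε conditional on any of her information sets.*

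For the third corollary, let the players move in sequence and observe nothing. Then (2) is the Nash condition.

**Corollary 4.7.** *Suppose countably many players choose simultaneously from action sets of bounded size, and their utilities are Borel and stable. Then there is a mixed ε-equilibrium for every $\varepsilon>0$.*

### 4.4. Necessity of stability

**Definition 4.8 (Table class).** A *table class* is a set $\mathcal T$ of finite matrices with entries in $[0,1]$ that is closed under

1. selecting rows and columns, in any order and with repetitions,
2. adjoining the average of two rows, and
3. limits of matrices of a fixed size.

A game is *of class $\mathcal T$* if every finite matrix $(u_{i_p}(Z_q))_{p,q}$ belongs to $\mathcal T$. The class is *stable* if, for each $\delta>0$, there is a bound on the size of the square matrices $H\in\mathcal T$ with $|H_{pq}-H_{qp}|\ge\delta$ for all $p<q$.

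**Theorem 4.9.** *For a table class $\mathcal T$, the following are equivalent.*

*(a) $\mathcal T$ is stable.*

*(b) Every game of class $\mathcal T$ has an ε-sequential strategy for every $\varepsilon>0$.*

*(c) For every $\varepsilon>0$, a subgame-perfect ε-equilibrium exists in every game of class $\mathcal T$ that has perfect information, no chance moves, two actions per node, and one node per player.*

(Proof C.4.)

In the counterexample used for this theorem, every utility is a nondecreasing function of one common real outcome. So agreement about which outcomes are better cannot replace stability.

## Appendix A. Preliminaries

**Lemma A.1.** *Let $Y$ be a set of nodes, no two of which lie on one run. Suppose σ and τ agree at every decision node that is not weakly after a node of $Y$. Then $\pi_\sigma=\pi_\tau$ on $Y$, and $P_\sigma$ and $P_\tau$ agree on Borel sets of runs that miss $Y$.*

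*Proof.* The first assertion is immediate. Restrict both measures to the runs that miss $Y$. If $x$ is weakly after a node of $Y$, both restrictions give $\mathcal Z_x$ mass zero. Otherwise both give it mass $\pi(x)-\sum\pi(y)$, where the sum is over the $y\in Y$ after $x$, and π is common to σ and τ at these nodes. Finite measures that agree on cones are equal. □

**Lemma A.2.** *Let $s$ be a κ-default and suppose $E_\sigma N_\sigma\le C$. Then for every Borel set $B$ and integer $\ell\ge1$,*
$$P_\sigma(B)\le\kappa^{-\ell}P_s(B)+C/\ell .$$

*Proof.* If at most $\ell$ changed situations strictly precede $x$, then $\pi_\sigma(x)\le\kappa^{-\ell}\pi_s(x)$. Otherwise $\mathcal Z_x$ is disjoint from $\{N_\sigma\le\ell\}$. So
$$P_\sigma(B\cap\{N_\sigma\le\ell\})\le\kappa^{-\ell}P_s(B)$$
when $B$ is a cone. This extends to open sets by additivity, and to Borel sets by the outer regularity of $P_s$. Markov's inequality gives $P_\sigma(N_\sigma>\ell)\le C/\ell$. □

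**Lemma A.3.** *Let $s$ be a κ-default. Suppose $\sigma^L_j\to\sigma_j$ for each $j$, and $E_{\sigma^L}N_{\sigma^L}\le C$ for all $L$. Then $E_\sigma N_\sigma\le C$, and $E_{\sigma^L}f\to E_\sigma f$ for every bounded Borel $f$.*

*Proof.* We have $\pi_{\sigma^L}(x)\to\pi_\sigma(x)$ at every node. Also
$$E_\sigma N_\sigma=\sum_{j:\sigma_j\ne s_j}\ \sum_{w\in W_j}\pi_\sigma(w),$$
and $\sigma_j\ne s_j$ implies $\sigma^L_j\ne s_j$ for large $L$. So Fatou's lemma gives the first assertion.

Take a Borel set $B$ and an integer $\ell\ge 1$. By outer regularity, there is a finite disjoint union of cones $F$ with $P_s(B\triangle F)\le\kappa^\ell/\ell$. By Lemma A.2, each of $P_\sigma$ and $P_{\sigma^L}$ gives $B\triangle F$ probability at most $(1+C)/\ell$. Since $P_{\sigma^L}(F)\to P_\sigma(F)$ and $\ell$ is arbitrary, $P_{\sigma^L}(B)\to P_\sigma(B)$. Finally, a bounded Borel function is a uniform limit of simple functions. □

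## Appendix B. For Stability

**Proof B.1 (for Proposition 4.2).** (a) Cover the utility functions by finitely many balls of radius $\delta/4$. Suppose indices $p\neq q$ of a δ-ladder have their utilities in the ball with center $f$. Then $|f(Z_p)-f(Z_q)|\ge\delta/2$. So each ball accounts for a bounded number of indices.

(b) In a δ-ladder of length $k$, each player occurs at most $1+1/\delta$ times. Each run gives utility at least δ to at most $B/\delta$ players. For each $p<q$, one of $u_{i_p}(Z_q)$ and $u_{i_q}(Z_p)$ is at least δ. Hence $k(k-1)/2\le k(B/\delta)(1+1/\delta)$. □

For the rest of this appendix, fix an integer $m\ge1$ and let $\mathcal U=\{u_i\mid i\in I\}$. The *level* of $f\in\mathcal U$ at $Z$ is $\lfloor mf(Z)\rfloor\in\{0,\dots,m\}$. For $S\subseteq\mathcal Z$, let $S[f,l]$ be the set of runs in $S$ at which $f$ has level $l$.

For $U\subseteq\mathcal U$, define $\operatorname{rk}(S,U)$ recursively.

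- The rank is at least $0$ iff $S\neq\varnothing$. The empty set has rank $-1$.
- The rank is at least $r+1$ iff there are $f\in U$ and levels $l'\ge l+3$ such that $S[f,l]$ and $S[f,l']$ both have rank at least $r$ relative to $U$.

Rank is monotone in $S$ and in $U$.

**Lemma B.2.** *If $S\ne\varnothing$, then $\operatorname{rk}(S,U'\cup U'')\le\operatorname{rk}(S,U')+\operatorname{rk}(S,U'')$.*

*Proof.* It suffices to show, for integers $a,b\ge0$, that $\operatorname{rk}(S,U'\cup U'')\ge a+b-1$ implies $\operatorname{rk}(S,U')\ge a$ or $\operatorname{rk}(S,U'')\ge b$. This is trivial if $a=0$ or $b=0$.

Otherwise use induction on $a+b$. Some $f$, say in $U'$, produces two subsets of rank at least $a+b-2$. Apply the inductive hypothesis with $(a-1,b)$ to each. If either has $U''$-rank at least $b$, so does $S$. If not, both have $U'$-rank at least $a-1$, so $S$ has $U'$-rank at least $a$. □

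**Lemma B.3.** *Let $d_0=0$ and $d_k=(m+1)(d_{k-1}+1)$. If $\operatorname{rk}(S,U)\ge d_k$, there is a $(1/m)$-ladder of length $k$ with utilities in $U$ and runs in $S$.*

*Proof.* Use induction on $k$, the case $k=0$ being trivial. Take any $Z_1\in S$, and partition $U$ by level at $Z_1$. By Lemma B.2, some part $U'$ has $\operatorname{rk}(S,U')\ge d_{k-1}+1$. Let $c$ be its level at $Z_1$.

There are $f_1\in U'$ and two levels, at least $3$ apart, whose subsets have $U'$-rank at least $d_{k-1}$. One of these levels, say $l$, satisfies $|l-c|\ge2$. The inductive hypothesis gives a ladder $(f_q,Z_q)_{q=2}^k$ in $U'$ and $S[f_1,l]$. For $q\geq 2$, the level of $f_1$ at $Z_q$ is $l$, and the level of $f_q$ at $Z_1$ is $c$. Hence $|f_1(Z_q)-f_q(Z_1)|>1/m$. □

**Lemma B.4.** *Suppose no $(1/m)$-ladder has length $k$, and let $d=d_k$. Let $(\mathcal F_t)$ be a filtration. Suppose that, for each $t\ge1$,*

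- *$\xi_t$ is $\mathcal F_t$-measurable, uniform on $\{-1,1\}$, and independent of $\mathcal F_{t-1}$, and*
- *$f_t$ is $\mathcal F_{t-1}$-measurable and takes finitely many values in $\mathcal U\cup\{0\}$.*

*Then for every random run $Z$ and integer $h\ge1$,*
$$E\sum_{t=1}^h\xi_tf_t(Z)\ \le\ \frac{2h}{m}+d+\sqrt{2hd\log(1+h(m+1))}.\tag{3}$$

*Proof.* Take ranks relative to $\mathcal U$. By Lemma B.3, $\operatorname{rk}(\mathcal Z)<d$. For nonempty $S$ and $f\in\mathcal U$, the levels $l$ with $\operatorname{rk}(S[f,l])=\operatorname{rk}(S)$ differ pairwise by at most $2$. So there is $g(S,f)\in\{0,\dots,m\}$ such that
$$|l-g(S,f)|\ge2\ \Longrightarrow\ \operatorname{rk}(S[f,l])<\operatorname{rk}(S).\tag{4}$$
Set $g(\varnothing,f)=0$.

An *expert* $e$ is a list of at most $d$ pairs (date, level), with distinct dates in $\{1,\dots,h\}$. There are at most $K=(1+h(m+1))^d$ experts. Each starts with $S_1=\mathcal Z$ and proceeds as follows.

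- If $f_t=0$, it predicts $p^e_t=0$ and keeps $S_{t+1}=S_t$.
- Otherwise it predicts $p^e_t=g(S_t,f_t)/m$. It then sets $S_{t+1}=S_t[f_t,l]$ if $(t,l)$ is on its list, and $S_{t+1}=S_t$ if date $t$ is not listed.

Each $p^e_t$ is $\mathcal F_{t-1}$-measurable and lies in $[0,1]$.

Fix a realization of $Z,f_1,\dots,f_h$. Build a list successively, by recording the true level of $f_t\neq 0$ at $Z$ whenever it differs from $g(S_t,f_t)$ by at least $2$. Then $Z\in S_t$ throughout. By (4), each record lowers the rank, so there are at most $d$ records. At all other dates $|f_t(Z)-p^e_t|\le2/m$. Therefore, in every realization,
$$\sum_{t=1}^h\xi_tf_t(Z)\le\max_e\sum_{t=1}^h\xi_tp^e_t+\frac{2h}m+d .$$

For each expert and each $\theta>0$, successive conditioning gives $E\exp(\theta\sum_t\xi_tp_t^e)\le\exp(h\theta^2/2)$. By Jensen's inequality, the expected maximum is at most $\theta^{-1}\log K+h\theta/2$. Minimizing over θ gives (3). □

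## Appendix C. For the Theorems

The first lemma shows that few moves are pivotal.

**Lemma C.1.** *Consider a stable game, and let $c,\lambda>0$ and $m=\lceil16/c\rceil$. There is an integer $h$, depending only on $c$ and a bound on the lengths of $(1/m)$-ladders, with the following property. Suppose σ is interior and $D\subseteq J$ is finite. Suppose each $j\in D$ has actions $a_j^+,a_j^-$, each of probability at least λ, with*
$$q^\sigma_j(a_j^+)-q^\sigma_j(a_j^-)\ge c .$$
*Then $\sum_{j\in D}P_\sigma(\mathcal Z_j)\le h/(2\lambda)$.*

*Proof.* Since $2/m\le c/8$, we can choose $h$ so that the right side of (3) is at most $ch/4$. Write $\nu=\sum_{j\in D}P_\sigma(\mathcal Z_j)$.

Generate a run $Z$ with law $P_\sigma$ as follows. Let $\xi_1,\xi_2,\dots$ be independent fair signs, and let ω be an independent source for all other randomization. At a situation $j\in D$, hold a *trial* with probability $2\lambda$. If it is the $t$-th trial of the run, play $a_j^+$ or $a_j^-$ according to $\xi_t$. If there is no trial, draw the action from the residual distribution that makes its overall law $\sigma_j$. Elsewhere follow σ and Nature.

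Let $T$ be the number of trials. By [F2], $T\le|D|$. Let $f_t$ be the utility function of the player who moves at the $t$-th trial, with $f_t=0$ for $t>T$. Let $\mathcal F_t$ be generated by $\omega,\xi_1,\dots,\xi_t$. Then $f_t$ and the event $\{T\ge t\}$ are $\mathcal F_{t-1}$-measurable. Also $ET=2\lambda\nu$.

*Claim 1: $E\sum_t\xi_tf_t(Z)\ge(c/2)ET$.* Take $j\in D$ and $w\in W_j$. With probability $\lambda\pi_\sigma(w)$ there is a trial at $w$ with a given sign, and subsequent play then follows σ. Summing over nodes and using (1),
$$E\sum_t\xi_tf_t(Z)=\lambda\sum_{j\in D}P_\sigma(\mathcal Z_j)\,[q_j^\sigma(a_j^+)-q_j^\sigma(a_j^-)]\ge\lambda c\nu .$$

*Claim 2: $E\sum_t\xi_tf_t(Z)\le(c/4)(ET+h)$.* For $b\ge0$, consider the block of dates $bh+1,\dots,(b+1)h$. Its terms vanish off the event $\{T>bh\}\in\mathcal F_{bh}$. Conditional on that event, Lemma B.4 bounds their expected sum by $ch/4$. Finally, $h\sum_{b\ge0}P(T>bh)\le ET+h$.

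The two claims give $ET\le h$, that is, $\nu\le h/(2\lambda)$. □

**Proof C.2 (for Theorem 4.3).** Let $c=\varepsilon/2$ and $\lambda=c\kappa$. Take $h$ from Lemma C.1, and let $C=h/(2\lambda)$. Choose finite sets $J_1\subseteq J_2\subseteq\cdots$ with union $J$.

For each $L$, consider a finite auxiliary game with one agent for each $j\in J_L$. Agent $j$ either *keeps* $s_j$, or *switches* to some $a\in A_j$. Switching to $a$ means playing $a$ with probability $1-c$ and following $s_j$ with probability $c$. All other situations in $J$ follow $s$. If the choices induce the strategy σ, agent $j$ receives $E_\sigma u_{i(j)}$, less a fee $cP_\sigma(\mathcal Z_j)$ if she switches.

This game has a mixed Nash equilibrium. By [F2], $P_\sigma$ is affine in each $\sigma_j$ separately. So the equilibrium induces the same law on runs as the strategy $\sigma^L$ obtained by averaging each agent's choices. Every action has probability at least λ under $\sigma^L$.

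*Claim 1: $\sigma^L$ satisfies (2) at each $j\in J_L$. If $\sigma_j^L\ne s_j$, then two actions at $j$ differ in value by at least $c$.*

Write $q=q_j^{\sigma^L}$ and $\bar q=\sum_as_j(a)q(a)$. By [F2], neither $q$ nor the probability of $\mathcal Z_j$ depends on agent $j$'s choice. Hence, up to a positive affine transformation, her payoff is

- $\bar q$ from keeping, and
- $(1-c)q(a)+c\bar q-c$ from switching to $a$.

Her equilibrium payoff is at least $\max_aq(a)-2c$. It is also at most $\sum_a\sigma_j^L(a)q(a)$, because the fee is nonnegative. This gives (2).

If $\sigma_j^L\ne s_j$, she switches to some $a$ with positive probability. Then $(1-c)(q(a)-\bar q)\ge c$, so $\max q-\min q\ge c$.

*Claim 2: $E_{\sigma^L}N_{\sigma^L}\le C$.* Apply Lemma C.1 to $D=\{j\mid\sigma_j^L\ne s_j\}$, using Claim 1.

*Claim 3: some limit of the $\sigma^L$ has the stated properties.* Since $J$ is countable, a subsequence converges at every situation to a strategy σ. It gives every action probability at least λ. By Claim 2 and Lemma A.3, $E_\sigma N_\sigma\le C$. Lemma A.2 then gives absolute continuity.

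For $j\in J$ and $a\in A_j$, let $B=\bigcup_{w\in W_j}\mathcal Z_{n(w,a)}$. By (1),
$$q_j^\sigma(a)=E_\sigma[u_{i(j)}1_B]\,/\,P_\sigma(B),$$
and the same formula holds for $\sigma^L$. The denominator is positive, so Lemma A.3 gives $q_j^{\sigma^L}(a)\to q_j^\sigma(a)$ along the subsequence. Since $j\in J_L$ for large $L$, inequality (2) passes to the limit. □

**Proof C.3 (for Proposition 4.4).** If one of player $i$'s information sets has a node weakly after $O$, then all its nodes are weakly after $O$. This follows from the definition of a subroot in one case and from perfect recall in the other. Reset τ to σ at her other situations, which changes neither side of the inequality. Let $D$ be the set of situations where τ still differs from σ.

By Lemma A.1 with $Y=O$, it suffices to prove
$$E_\tau u_i-E_\sigma u_i\le\varepsilon E_\tau M.$$
We may assume $E_\tau M<\infty$.

By perfect recall, all nodes of a situation $j\in D$ are preceded by the same number of situations in $D$. Let $D_r$ consist of those $j$ for which this number is $r$. Each run meets $D_r$ at most once, and it does so iff $M>r$. Let $\sigma^r$ agree with τ on $D_0\cup\dots\cup D_{r-1}$ and with σ elsewhere.

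Both $\sigma^r$ and $\sigma^{r+1}$ reach a node $w$ of $D_r$ with probability $\pi_\tau(w)$, and both follow σ after the move at $w$. So Lemma A.1 gives
$$E_{\sigma^{r+1}}u_i-E_{\sigma^r}u_i=\sum_{j\in D_r}\sum_{w\in W_j}\pi_\tau(w)\sum_a[\tau_j(a)-\sigma_j(a)]\,v_i^\sigma(n(w,a)).$$
By perfect recall, $\pi_\tau(w)/\pi_\sigma(w)$ is constant on $W_j$. Thus the term for $j$ equals
$$P_\tau(\mathcal Z_j)\sum_a[\tau_j(a)-\sigma_j(a)]\,q_j^\sigma(a),$$
which by (2) is at most $\varepsilon P_\tau(\mathcal Z_j)$. Summing over $j\in D_r$ and $r<R$ yields
$$E_{\sigma^R}u_i-E_\sigma u_i\le\varepsilon\sum_{r<R}P_\tau(M>r)\le\varepsilon E_\tau M .$$
Finally, Lemma A.1 gives $|E_{\sigma^R}u_i-E_\tau u_i|\le P_\tau(M>R)$, which tends to $0$. □

**Proof C.4 (for Theorem 4.9).** Theorem 4.3 shows that (a) implies (b). Proposition 4.4 with $M\le1$ shows that (b) implies (c). Now suppose (a) fails at some $\delta>0$. The following claims show that (c) fails.

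*Claim 1: there are $a<b$ in $[0,1]$ such that, for every $R$, the class $\mathcal T$ contains the $R\times R$ matrix $G_R(a,b)$ with entry $b$ when $p\le q$ and entry $a$ when $p>q$.*

Take a very large $H\in\mathcal T$ with $|H_{pq}-H_{qp}|\ge\delta$ for all $p<q$. Color each pair $p<q$ by $(\lfloor rH_{pq}\rfloor,\lfloor rH_{qp}\rfloor)$. Ramsey's theorem gives a monochromatic set of $2r$ indices. Within this set, select the rows in odd positions and the columns in even positions. The result is a member of $\mathcal T$ within $1/r$ of some $G_r(a_r,b_r)$ with $|a_r-b_r|\ge\delta$.

Let $(a,b)$ be a limit point of $(a_r,b_r)$. Closure under selection and limits puts every $G_R(a,b)$ in $\mathcal T$.

If $b<a$, reverse the rows and columns of $G_{R+1}(a,b)$, and delete the first column and the last row. The result is $G_R(b,a)$. So we may assume $a<b$.

*Claim 2: for any finite lists of reals $\theta_p,\theta_p',x_q$, the class $\mathcal T$ contains the matrix with entries*
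$$a+\tfrac{b-a}2\big(1[x_q>\theta_p]+1[x_q>\theta_p']\big).$$

List the distinct reals involved as $y_1<\dots<y_R$. In $G_{R+1}(a,b)$, the entry in row $\alpha+1$ and column β is $a+(b-a)1[y_\beta>y_\alpha]$. Select the needed rows and columns, adjoin the averages, and delete the other rows.

*The game.* The nodes are the finite binary strings. Each node $w$ has its own player, who chooses the next digit. For a run $z=(z_1,z_2,\dots)$, let $\chi(z)=1$ if the upper limiting frequency of ones exceeds $1/2$, and let $\chi(z)=0$ otherwise. Define the common outcome
$$x(z)=\begin{cases}\sum_nz_n4^{-n}&\text{if }\chi(z)=0,\\[2pt] 2+\sum_n(1-z_n)4^{-n}&\text{if }\chi(z)=1.\end{cases}$$
For a node $w$ of length $n-1$, let
$$\theta_w=\sum_{l<n}w_l4^{-l}+\tfrac12 4^{-n},\qquad \theta_w'=2+\sum_{l<n}(1-w_l)4^{-l}+\tfrac124^{-n}.$$
Let $g_w=1[x>\theta_w]+1[x>\theta'_w]$, and give player $w$ the Borel utility $u_w=a+\frac{b-a}2g_w$. By Claim 2, the game is of class $\mathcal T$.

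Consider a run through $w$. If $\chi=0$, then $g_w=z_n$. If $\chi=1$, then $g_w=2-z_n$. Thus writing $1$ gives $g_w=1$, and writing $0$ gives $g_w=2\chi$. This is the game of Section 2.3.

*Claim 3: the game has no subgame-perfect ε-equilibrium for $\varepsilon<(b-a)/4$.*

Suppose σ is one, and let $\eta=2\varepsilon/(b-a)<1/2$. Let $y(w)$ be the probability of writing $0$ at $w$, and let $p(w)=P_\sigma^w(\chi=1)$. Optimality at $w$ says
$$1-y(w)+2y(w)p(w0)\ \ge\ \max\{1,\,2p(w0)\}-\eta.\tag{5}$$
Since $y(w)p(w0)\le p(w)$, it follows that $y(w)\le2p(w)+\eta$.

Start play at any node. Two facts hold almost surely along the run. By Lévy's zero-one law, $p$ converges to χ. By the strong law for bounded martingale differences, the frequency of zeros minus the running average of $y$ converges to $0$.

So almost surely on $\{\chi=0\}$, the upper limit of $y$ is at most η, and the lower limiting frequency of ones is at least $1-\eta>1/2$. That implies $\chi=1$. Hence $\{\chi=0\}$ is null, and $p(w)=1$ at every node.

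Now (5) gives $y(w)\ge1-\eta$ at every node. So the upper limiting frequency of ones is almost surely at most $\eta<1/2$. Thus $\chi=0$ almost surely, which contradicts $p\equiv 1$. □
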